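# Heterogeneity Induced Tori and Finite-Dimensional Collective Motion in Globally Coupled Tent Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collective motion is analyzed rigorously for an infinite population of globally coupled tent maps whose slopes are spread uniformly over a width $\Delta$. At weak coupling $\epsilon$, any spread makes the global attractor finite dimensional, with dimension at most $C\log(1/\Delta)$. Near a dense set of slopes this order is attained. Near the same slopes, for suitably placed distributions, an attracting invariant circle appears when $\epsilon\log(1/\Delta)$ passes an explicit threshold. The mean field on it is quasiperiodic for uncountably many couplings, although all Lyapunov exponents of the elements are positive. The order comes from a cutoff in the memory of the population and from the resulting delayed feedback.

---

Chaotic units that interact through a common field serve as models of Josephson junction arrays, multimode lasers and networks of cells. Their mean field can keep moving as the population grows, even when no two units synchronize [1,2]. For identical tent maps such motion has been found at very weak coupling, with an amplitude exponentially small in the inverse coupling and an intricate dependence on the slope [3–7].

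Real units are not identical. Shibata and Kaneko [8] found numerically that a spread in the parameter of logistic maps simplifies the collective motion. The mean field can fall onto a torus while every Lyapunov exponent remains positive. A similar effect was later seen with noise, where the computed dimension grows logarithmically as the noise vanishes [9]. Wormell and Gottwald [10] argued that a smooth parameter distribution leads to a smooth equation with memory for the mean field.

These findings are numerical or formal. Rigorous work on the infinite system has mainly concerned stationary states and their bifurcations [11–14]. To our knowledge, neither the finite dimensionality nor the stable torus has been proved for a heterogeneous population. This Letter proves both for the model of [8] with the tent map as the local element, and determines how the dimension and the onset depend on the heterogeneity. The model is

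$$x_{n+1}(i)=(1-\epsilon)f_i(x_n(i))+\epsilon h_n,\qquad h_n=\frac1N\sum_{j=1}^N f_j(x_n(j)),\tag{1}$$

with $f_i(x)=1-a(i)|x|$ and the $a(i)$ evenly spread over an interval. The effective slopes $s=(1-\epsilon)a$ fill an interval $S=[s_-,s_+]\subset[1.7,1.95]$ of length $\Delta>0$. The Jacobian of (1) is $\mathrm{diag}(\pm a(i))$ followed by a symmetric matrix with eigenvalues $1$ and $1-\epsilon$. Hence all $N$ Lyapunov exponents are at least $\log1.7$.

Each element follows $T_{s,u}(x)=u-s|x|$ in the field $u_n=1-\epsilon+\epsilon h_n$. For $N=\infty$, a state is a family of probability densities $\rho(s,\cdot)$ on $[-1,1]$, and

$$\rho_{n+1}=\mathcal L_{s,u_n}\rho_n,\qquad u_n=1+\kappa\Big\langle\int\phi_s\rho_n\,dx\Big\rangle .\tag{2}$$

Here $\mathcal L_{s,u}$ is the transfer operator of $T_{s,u}$, $\phi_s(x)=-s|x|$, $\kappa=\epsilon/(1-\epsilon)$, and $\langle\cdot\rangle$ is the average over $S$. The distance between states is $\langle\|\rho-\rho'\|_1\rangle$. Since the maps are continuous, (2) is the limit of (1) at each fixed time whenever the initial empirical measures converge.

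We begin with the size of the attractor.

**Theorem 1.** *There are $\epsilon_0,C>0$ such that, for $0<\epsilon\le\epsilon_0$ and every $S$, the system (2) has a compact invariant set $\mathcal A$ that attracts every initial state. Its upper box dimension is at most $C\log(1/\Delta)$.*

The other two results concern slopes near a period-three resonance. Fix $s_0\in(1.7,1.95)$ and put

$$T=T_{s_0,1},\qquad c_l=T^l(0),\qquad e_l=\frac1{s_0\,(T^{l-1})'(c_1)},\qquad\omega=e^{2\pi i/3}.$$

Suppose that $c_l$ falls on the 3-cycle through $x_*(s_0)$, where $x_*(s)=(s^2-s-1)/(s^3-1)$. Then $c_l=\bar c+2\,\mathrm{Re}(\hat c\,\omega^l)$ for large $l$. Let $J$ be the invariant density of $T$ at $0$, and set

$$E=\sum_{l\ge1}e_l\omega^l,\qquad A=2J\hat cE .$$

We call $s_0$ *resonant* if $\mathrm{Im}A\neq0$. In that case define

$$\Omega=2\arg A\in(-2\pi,2\pi),\qquad\gamma_c=\frac{\Omega}{2\,\mathrm{Im}A}>0,\tag{3}$$

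and consider intervals of slopes

$$S=s_0+\delta\,[t_-,t_+],\qquad\delta=s_0^{-L},\qquad L\in3\mathbb N.\tag{4}$$

**Theorem 2.** *Resonant slopes are dense in $[1.7,1.95]$. Let $s_0$ be resonant, and let $S$ have the form (4) with $|t_\pm|\le R$ and $t_+-t_-\ge1/R$. There are $c,C,\epsilon_1>0$, depending only on $s_0$ and $R$, such that*

$$\dim_H\mathcal A\ge c\,\epsilon\log(1/\Delta)\qquad\text{whenever }\epsilon\le\epsilon_1\text{ and }\epsilon\log(1/\Delta)\ge C .$$

Every short interval centered at $s_0$ has this form with $R=4$. At fixed coupling the dimension is therefore of exact order $\log(1/\Delta)$, and it diverges as the elements become identical.

**Theorem 3.** *For each resonant $s_0$ there are $t_-^0<t_+^0$, constants $r_0,K>0$, and numbers $\kappa_L=\gamma_c/L+O(L^{-2})$ with the following property. Fix $0<r_1<r_2\le r_0$. Let $L$ be large, let $|t_\pm-t_\pm^0|\le1/L$, and let*

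$$\kappa=\kappa_L+Kr^2/L^2,\qquad r\in[r_1,r_2].$$

*Then (2) has an invariant circle that attracts all nearby states and on which the dynamics is a homeomorphism. On this circle, for a constant $h_*$,*

$$h_n=h_*+\frac{2\delta}{\epsilon}\big[r\cos\psi_n+o(1)\big],\qquad\psi_{n+1}-\psi_n=\frac{2\pi}3+\frac\Omega L+O(L^{-2}),$$

*with errors uniform in $n$ as $L\to\infty$. The rotation number is a continuous, nonconstant function of $r$. In particular, it is irrational for uncountably many couplings.*

Thus the circle exists on an open set of parameters, with $\epsilon\log(1/\Delta)\approx\gamma_c\log s_0$. The mean field is a slowly rotating period-three pattern, as in the example analyzed in [8]. For an irrational rotation number the motion is semiconjugate to an irrational rotation, and $h_n$ has pure point spectrum. This is the sense in which we call it quasiperiodic.

The argument has two parts. First we show that the spread of slopes cuts off the memory of the population, which gives Theorem 1. Second we solve the self-consistent dynamics with this cutoff, which gives Theorems 2 and 3.

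We use the following classical facts [15]. For our slopes, $T_{s,1}$ is topologically exact on its core $[1-s,1]$. It has a mixing invariant density whose support is the core, and the iterates of its transfer operator converge exponentially in the variation norm.

Fields are taken in $U=[1-2\epsilon_0,1+2\epsilon_0]$ with $\epsilon_0\le0.004$. All maps then preserve $I=[-1.01,1.01]$, and under $T_{s,1}$ all points of $I$ enter the core in bounded time. Variation is taken over $\mathbb R$. The constants $C,c>0$ and $\theta\in(0,1)$ may change from line to line.

**Lemma 1.** *If $\epsilon_0$ is small, $u_j\in U$, and $g$ is supported in $I$, then*

$$\mathrm{Var}(\mathcal L_{s,u_n}\cdots\mathcal L_{s,u_1}g)\le C\theta^n\,\mathrm{Var}\,g+C\|g\|_1 .$$

*The last term can be omitted if $\int g=0$.*

*Proof.* A composition of two maps has slope at least $2.89$, and its turning points are at least $1/2$ apart. The Lasota–Yorke estimate [15] bounds the variation after two steps by $(2/2.89)\mathrm{Var}\,g+C\|g\|_1$. Iterating gives the first claim.

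Since the branches are affine,

$$\|(\mathcal L_{s,u}-\mathcal L_{s',u'})g\|_1\le C(|s-s'|+|u-u'|)\,\mathrm{Var}\,g.$$

Given $\eta>0$, mixing provides for each $s$ an $n$ with $\|\mathcal L_{s,1}^ng\|_1\le\eta\,\mathrm{Var}\,g$ whenever $\int g=0$. The same holds with $2\eta$ for nearby slopes and fields. If $\eta$ is small, the first claim shows that a fixed number of further steps reduces the variation to at most $\frac12\mathrm{Var}\,g$. Compactness in $s$ makes this uniform. ∎

A *history* is a sequence $w=(w_1,w_2,\dots)\in U^{\mathbb N}$, where $w_k$ is the field $k$ steps ago. Write $w^{(k)}=(w_{k+1},w_{k+2},\dots)$. By Lemma 1, the limit

$$\rho_s[w]=\lim_{k\to\infty}\mathcal L_{s,w_1}\cdots\mathcal L_{s,w_k}g$$

exists, has uniformly bounded variation, and does not depend on the probability density $g$. Telescoping gives, for every $M$,

$$\|\rho_s[w]-\rho_{s'}[w']\|_1\le C\theta^M+C\sum_{k\le M}\big(|s-s'|+|w_k-w_k'|\big).\tag{5}$$

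Once the initial state is forgotten, (2) becomes

$$u_n=1+\kappa\Phi(u_{n-1},u_{n-2},\dots),\qquad\Phi(w)=\Big\langle\int\phi_s\rho_s[w]\,dx\Big\rangle.\tag{6}$$

To differentiate $\Phi$ we use the description of the density by its jumps, as in [3–5,16]. For a lag $l$, let

$$x_0=0,\qquad x_i(s)=T_{s,w_{l+1-i}}(x_{i-1}(s)),\qquad 1\le i\le l.$$

We call $x_i(s)$ a *critical curve*, and write $X_l(s,w)=x_l(s)$ for its present position.

One step of $\mathcal L_{s,u}$ moves a jump at $x$ to $T_{s,u}(x)$ and multiplies it by $-\mathrm{sgn}(x)/s$, where $\mathrm{sgn}\,0=0$. It also creates a jump $-2\rho(0)/s$ at $u$, where $\rho(0)$ is the mean of the one-sided limits. Therefore

$$\partial_x\rho_s[w]=-\sum_{l\ge1}\beta_l(w)\,\delta_{X_l},\qquad\beta_l(w)=2s^{-l}\rho_s[w^{(l)}](0)\prod_{i=1}^{l-1}(-\mathrm{sgn}\,x_i).\tag{7}$$

We have $|\beta_l|\le Cs^{-l}$, and $\sum_l\beta_l=0$ because the density has compact support. A change of $w_k$ translates $\rho_s[w^{(k-1)}]$, so

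$$B_k(w):=\frac{\partial\Phi}{\partial w_k}=\Big\langle\sum_{j\ge1}\beta_j(w^{(k-1)})\,\phi_s(X_{j+k-1}(s,w))\Big\rangle.\tag{8}$$

Thus $|B_k|\le C$. Each $B_k$ is continuous in the product topology, since it integrates a Lipschitz function, varying continuously with $w$, against the weakly continuous measure (7).

For identical maps, (8) is the kernel of the formal linearization in [5], and it need not decay. We now show that the average over $s$ makes it decay. The partition of the parameter interval is adapted from Schnellmann's treatment of autonomous maps [17].

For a critical curve, let $\mathcal P_i$ be the partition of $S$ by the zeros of $x_1,\dots,x_{i-1}$. Let $s_F$ be the left end of an atom $F$, and put $Z_i=\sum_{F\in\mathcal P_i}s_F^{-i}$.

**Lemma 2.** *For $i\ge2$ and $F\in\mathcal P_i$, we have $|F|\le Cs_F^{-i}$. The image of Lebesgue measure on $F$ under $x_i$ has a density of variation at most $Cs_F^{-i}$. Moreover, $Z_{i+1}\le2Z_i$ and $Z_{i+2}\le(2/2.89)Z_i+C\Delta$.*

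*Proof.* Direct differentiation gives $|x_2'|\ge0.99$ and $|x_3'|\ge2.35$. Also $|x_{i+1}'|\ge s|x_i'|-1.01$, and $1.01/(s-1)<1.45$. Hence $|x_i'|\ge s^i/C$ on each atom. The same recursion gives $|x_i'|\le Cs^i$ and $|x_i''|\le Cis^i$.

Since $x_i(F)\subset I$, it follows that $|F|\le Cs_F^{-i}$, and so $s^i\le Cs_F^i$ on $F$. These bounds give the stated variation of $1/|x_i'|$.

An atom splits into at most two atoms in one step. If it splits into more than two in two steps, then both $x_i$ and $x_{i+1}$ vanish on it. In that case $|x_i(F)|\ge1/2$, so $s_F^{-i}\le C|F|$. Summing over atoms proves the last claim. ∎

**Lemma 3.** *Let $k_*\ge2$. Suppose that all critical curves of $w$ satisfy $Z_i\le C_0\Delta$ for $i\ge k_*$. Then $|B_k(w)|\le C(1+C_0)\theta^{k-k_*}$ for $k\ge k_*$.*

*Proof.* Since $\sum_j\beta_j=0$ for each $s$, we may replace $\phi_s(X_l)$ in (8) by

$$Y_l(s)=\phi_s(X_l(s,w))-\int\phi_s\rho_s[w]\,dx .$$

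Put $m=\lfloor(k-k_*)/3\rfloor$ and $M=\lfloor m/2\rfloor$. The terms with $j>M$ contribute $O(\theta^M)$.

In the remaining terms, replace the density in $\beta_j$ by the image of the uniform density on $I$ under its last $M$ maps. By Lemma 1 this costs $O(\theta^M)$. The new value at $0$ is $s^{-M}/|I|$ times the number of preimages of $0$ in $I$. Each of the $2^M$ possible preimages exists subject to $M+2$ nontrivial polynomial inequalities in $1/s$, of degree at most $M$. The sign in $\beta_j$ has at most $2^j$ changes. Hence the new weight $g(s)$ is bounded, and is $CM$-Lipschitz between at most $C3^M$ break points.

Let $l=j+k-1$ and $i=l-m$. The atoms of $\mathcal P_i$ that contain a break point have total length at most $C3^Ms_-^{-i}$.

On any other atom $F$, freeze $s=s_F$ in $g$, in $\phi_s$, in $\rho_s[w]$, and in the last $m$ maps. By (5), this changes $gY_l$ by at most $C(2^ms_-^{-i}+\theta^m)$. Now apply Lemma 1 to the difference between the density of Lemma 2 and $|F|\rho_{s_F}[w^{(m)}]$. It bounds the frozen integral over $F$ by $C\theta^ms_F^{-i}$. Summing over atoms gives

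$$|\langle gY_l\rangle|\le C\big[\theta^m(1+Z_i/\Delta)+(3^M+2^m)s_-^{-i}/\Delta\big].\tag{9}$$

Finally, $i\ge k_*+2m$ and $s_-^{-k_*}\le Z_{k_*}\le C_0\Delta$. Thus $s_-^{-i}/\Delta\le C_0\,2.89^{-m}$. Since $3^M\le2^m$, summing (9) over $j\le M$ proves the lemma. ∎

*Proof of Theorem 1.* Let $\mathcal H$ be the set of histories with $w_k=1+\kappa\Phi(w^{(k)})$ for all $k\ge1$. It is compact, and $w\mapsto(1+\kappa\Phi(w),w)$ maps it onto itself. Put $\mathcal A=\rho[\mathcal H]$.

For any initial state, extend its past fields by the constant $1$. Lemma 1 and the density of functions of bounded variation in $L^1$ show that the distance from $\rho_n$ to $\rho[u_{n-1},u_{n-2},\dots]$ tends to zero. All limit points of these histories therefore lie in $\mathcal H$. By (5), $\rho_n$ approaches $\mathcal A$.

The dimension follows from a covering argument of the type introduced in [18]. By Lemma 2, Lemma 3 applies to every history with $C_0=C$ and $k_*=\lceil C\log(1/\Delta)\rceil$. Fix $\eta\in(\theta,1)$ and use the metric $d(w,w')=\sup_k\eta^k|w_k-w_k'|$. Then $\kappa\Phi$ has Lipschitz constant at most $C\eta^{-k_*}$.

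Take a subset of $\mathcal H$ of diameter $b$ and apply one step. Cutting the new first coordinate into intervals of length $b$ divides the image into at most $C\eta^{-k_*}$ sets of diameter $\eta b$. Iterating gives $\overline{\dim}_B\mathcal H\le k_*+C$.

Finally, (5) bounds the distance between the corresponding states by $C(\theta^M+\eta^{-M}d)$. A suitable $M$ makes this at most $Cd^{1/2}$. Hence $\overline{\dim}_B\mathcal A\le2(k_*+C)$. ∎

We turn to the self-consistent dynamics. Rescaling $x$ shows that $\Phi(\lambda w)=\lambda\Phi(w)$ for $\lambda$ near $1$. Thus (6) has the stationary solution $u_*=1/(1-\kappa\Phi(1,1,\dots))$. For $S$ as in (4), put $u_n=u_*(1+\delta V_n)$. Then

$$V_n=\kappa\Psi(V_{n-1},V_{n-2},\dots),\qquad\Psi(v)=\frac{\Phi(1+\delta v)-\Phi(1)}\delta .$$

Define $\mathcal N$ by

$$\Psi(v)=\sum_{k=1}^Lb_kv_k+\mathcal N(v),\qquad b_k=2\,\mathrm{Re}(A\omega^k).\tag{10}$$

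The next lemma says that the population responds with period three up to lag $L$, and that the nonlinearity is concentrated near that lag.

For $p\in\mathbb Z$, the numbers $\tilde c_p=c_{L+p}$ and $\tilde e_p=e_{L+p}/\delta$ are independent of large $L\in3\mathbb N$, because the cycle has multiplier $s_0^3$. Define

$$P_p(y)=T^{p-p'}(\tilde c_{p'}+y/\tilde e_{p'}),$$

which is independent of $p'$ once $p'$ is sufficiently negative. Then $P_{p+1}=T\circ P_p$ and $|P_p'|=s_0^p$. Also put

$$\tau=-\sum_{j\ge1}e_j|c_{j-1}|,\qquad f_p(\xi)=\frac1{t_+-t_-}\int_{t_-}^{t_+}\phi_{s_0}(P_p(\tau t+\xi))\,dt .$$

The number $\tau$ is the limit of $e_i\,x_i'(s_0)$ for the constant field $1$. It is nonzero by the lower bound on $|x_i'|$ in Lemma 2.

**Lemma 4.** *Let $S$ be as in Theorem 2, let $|v_k|\le R$ for all $k$, and let $L$ be large. Then*

$$|\partial_k\mathcal N|\le C(\theta^k+\theta^{|k-L|}).\tag{11}$$

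*As $L\to\infty$, uniformly in $v$, each fixed $\partial_k\mathcal N$ tends to a constant. For fixed $q\in\mathbb Z$,*

$$\partial_{L+q}\mathcal N=2J\sum_{j\ge1}e_jf_{q+j-1}(\xi_{q+j-1})-b_q\mathbf 1_{q\le0}+o(1),\qquad\xi_p=\sum_{j=1}^{L+p}e_jv_{L+p+1-j}.\tag{12}$$

*Proof.* Write $s=s_0+\delta t$ and $w=1+\delta v$. As long as a critical curve has the same signs as the orbit $c_i$, induction gives the exact formula

$$e_i(x_i-c_i)=\delta\sum_{j=1}^ie_j\big(v_{l+1-j}-t|x_{j-1}|\big).\tag{13}$$

Hence $|x_i-c_i|\le Cs_0^{i-L}$. The $c_i$ with $i\ge1$ are bounded away from $0$. So there is an $R'$ such that, for $1\le i\le L-R'$, the signs agree and $x_i$ stays outside a fixed neighborhood of $0$.

It follows that $\mathcal P_{L-R'}=\{S\}$ and $Z_{L-R'}\le C\Delta$. Lemmas 2 and 3, with $k_*=L-R'$, give (11) for $k>L$.

By (7), the jumps of $\rho_s[w]$ in that neighborhood of $0$ have total size $O(\delta)$. By (5), $\rho_s[w]$ is within $O(L\delta)$ of the invariant density of $T$ in $L^1$. Therefore $\rho_s[w](0)=J+O(L\delta)$, and $\sum_j|\beta_j-2Je_j|=O(L\delta)$. Note that $J>0$, since the invariant density has a jump by (7). Consequently $\sum e_j=0$.

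Insert these estimates and $|X_l-c_l|\le C\min(1,s_0^{l-L})$ into (8). For $k\le L$ we obtain

$$B_k=2J\sum_je_jc_{j+k}+O(\theta^{L-k}).$$

The first term on the right equals $b_k$ once $k$ exceeds the preperiod. This proves (11) and the claim for fixed $k$.

Finally take $l=L+p$ and $i=L+p'$ in (13), with $p'$ fixed and very negative. Applying the remaining $p-p'$ maps gives $X_{L+p}=P_p(\tau t+\xi_p)+o(1)$. Dominated convergence in (8) gives (12). ∎

*Proof of Theorem 2.* We first prove density. Take any short interval of slopes and the constant field $1$. The proof of (9), with $g=1$, applies to any Lipschitz observable, in particular to the positive and negative parts of $x-x_*(s)$. Both have positive invariant means. So for every large $l$, the continuous function $X_l(s)-x_*(s)$ takes both signs and has a zero.

At such a zero, $\hat c$ equals $\omega^{-l}$ times a nonvanishing continuous function of $s$. Also

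$$E=\frac\omega s\Big(1-\frac\omega s-\frac{\omega^2}{s^2}+\text{tail}\Big),\qquad|\text{tail}|\le\frac1{s^2(s-1)}<\frac12 .$$

The three displayed terms have real part above $1.38$. Thus $E\ne0$, and the tail changes $\arg E$ by less than $22^\circ$. For two consecutive values of $l$, the arguments of $A$ therefore differ by an angle between $70^\circ$ and $170^\circ$. At least one of the two slopes is resonant.

Next we count unstable modes. The characteristic function of the stationary state is $D(z)=1-\kappa\sum_kB_k(1)z^k$, which is analytic for $|z|<1/\theta$. Splitting the sum at $k=L/2$ and using (11) gives

$$D(z)=1-\kappa\big[b(z)(1-z^L)+E_0(z)+z^LE_1(z)\big],\qquad b(z)=\frac{A\omega z}{1-\omega z}+\frac{\bar A\bar\omega z}{1-\bar\omega z}.$$

Here $E_0$ and $E_1$ are analytic and bounded, uniformly in $L$, on a fixed annulus around $|z|=1$.

Put $z=\bar\omega e^{-\kappa y}$, with $y$ in a small fixed disc around $y_0=\frac i2\mathrm{Im}A$. Then $\kappa b=A/y+O(\kappa)$, and $D=0$ becomes

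$$e^{-\kappa Ly}=q(y),\qquad q(y)=1-y/A+O(\kappa).$$

Since $0<|1-y_0/A|<1$, the function $q$ has a bounded analytic logarithm with negative real part on the disc, provided $\kappa$ is small.

Let $\kappa L$ be large. For each integer $j$ such that $2\pi ij/(\kappa L)$ lies in the concentric disc of half the radius, Rouché's theorem gives a solution of $\kappa Ly=2\pi ij-\log q(y)$. These solutions are distinct and have $\mathrm{Re}\,y>0$. Hence $D$ has at least $c\kappa L$ zeros in $|z|<1$.

Choose a circle $|z|=\varrho<1$ that encloses these zeros and contains none. Let $d$ be the number of zeros inside it, with multiplicity. Consider sequences $(V_n)_{n\le0}$ with norm $\sup\varrho^{-|n|}|V_n|$. On this space the map

$$V\mapsto\big(V_n-\kappa\Psi(V_{n-1},\dots)\big)_{n\le0}$$

is $C^1$ near $0$, because the $B_k$ are continuous and uniformly summable. Its derivative at $0$ is $D(\sigma)$, where the shift $(\sigma V)_n=V_{n-1}$ has norm $\varrho$.

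Factor $D$ into a polynomial of degree $d$ and a function without zeros in $|z|\le\varrho$. The second factor gives an invertible operator. Each $\sigma-z_j$ with $|z_j|<\varrho$ is onto, as one sees by solving backward from $V_0=0$. So $D(\sigma)$ is onto, and its kernel is parametrized by $(V_{1-d},\dots,V_0)$.

By the implicit function theorem, these $d$ values fill an open set as $V$ ranges over solutions of the nonlinear equation. Each solution defines a history in $\mathcal H$. The $d$ values are a Lipschitz function of the state at time $1-d$, which lies in $\mathcal A$. Therefore $\dim_H\mathcal A\ge d\ge c\kappa L$. ∎

It remains to construct the torus. A direct appeal to the Neimark–Sacker theorem is not available, because we only know that $\Psi$ is $C^1$. Instead we place the two ends of $S$ so that the rough part of $\mathcal N$ drops out of the amplitude equation.

*Proof of Theorem 3.*

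*Step 1: the linear feedback.* On the time scale $L$, the linear part of (10) is a delay equation with characteristic function

$$\mathcal D_\gamma(\Lambda)=1-\gamma A\,\frac{1-e^{-\Lambda}}\Lambda,\qquad\gamma=\kappa L .$$

Its zeros in $\mathrm{Re}\,\Lambda\ge0$ are bounded, and there are none for small $\gamma$. An imaginary zero requires $\Lambda=2i(\arg A+j\pi)$ and $\gamma=(\arg A+j\pi)/\mathrm{Im}A$ for an integer $j$. The smallest positive such $\gamma$ is $\gamma_c$.

Hence, for some $\alpha\in(0,1)$, the only zero of $\mathcal D_{\gamma_c}$ in $\mathrm{Re}\,\Lambda\ge-\alpha$ is $i\Omega$. Differentiation gives $\mathrm{Re}\,\mathcal D'_{\gamma_c}(i\Omega)=1/2$. So this zero is simple, and $\chi=1/\mathcal D'_{\gamma_c}(i\Omega)$ has $\mathrm{Re}\,\chi>0$.

Let $D_0(z)=1-(\gamma_c/L)\sum_{k\le L}b_kz^k$. Summing geometric series gives

$$|1-D_0(z)|\le\frac C{1+L\,\mathrm{dist}(z,\{\omega,\bar\omega\})}\qquad(|z|\le e^{1/L}),$$

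and $D_0(\bar\omega e^{-\Lambda/L})=\mathcal D_{\gamma_c}(\Lambda)+O(1/L)$ locally uniformly. Therefore $|D_0|\ge c$ on the circle $|z|=e^{\alpha/L}$. Inside it, $D_0$ has exactly two zeros, $1/\lambda$ and $1/\bar\lambda$, with

$$\lambda=\omega\exp\big(i\Omega/L+O(L^{-2})\big).$$

Write $1/D_0=\sum g_nz^n=1+(1-D_0)+(1-D_0)^2/D_0$. Move the Cauchy contour for the last term to that circle, where $\oint|1-D_0|^2|dz|\le C/L$. This gives

$$g_n=\mathbf 1_{n=0}+L^{-1}\big[2\,\mathrm{Re}(\chi_L\lambda^n)+O(e^{-\alpha n/L})\big],\qquad\chi_L\to\chi.\tag{14}$$

Give histories the norm $\|v\|=\sup_ke^{-\alpha k/L}|v_k|$. Let $\mathcal S$ be the linear map that prepends $(\gamma_c/L)\sum_{k\le L}b_kv_k$ to $v$. An initial history acts on the future as a forcing $F_n$, $0\le n<L$, with $|F_n|\le C\|v\|$. Convolution with (14) gives

$$\|\mathcal S^nv-\iota(\lambda^n\zeta(v))\|\le Ce^{-\alpha n/L}\|v\|,$$

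where $\iota(\zeta)_k=2\,\mathrm{Re}(\zeta\lambda^{-k})$ and $\zeta(v)=(\chi_L/L)\sum_{n<L}\lambda^{-n}F_n$.

Uniqueness of the leading term shows that

$$\zeta(\mathcal Sv)=\lambda\zeta(v),\qquad\zeta(\iota(z))=z,\qquad\zeta(1,0,0,\dots)=\chi_L\lambda/L .$$

Thus $v=\iota(\zeta)+v^\perp$ is an invariant splitting, bounded uniformly in $L$, and $\mathcal S^n$ decays on $v^\perp$.

*Step 2: the first harmonic.* From now on, replace each argument of $\mathcal N$ by a bounded smooth function of it that is the identity on $[-3,3]$. Take $R$ large enough to cover this function and the ends $t_\pm$. By Lemma 4, $\mathcal N$ and $D\mathcal N$ are then bounded on the whole space, uniformly in $L$. Also $\|D\mathcal N(v)-D\mathcal N(v')\|\to0$ as $\|v-v'\|\to0$ and $L\to\infty$. Put

$$G(\varrho)=\frac1{2\pi}\int_0^{2\pi}e^{-i\psi}\mathcal N(\iota(\varrho e^{i\psi}))\,d\psi .$$

Call $y$ a *fold* if $P_p(y)=0$ for some $p=p(y)$. This $p$ is unique, because $0$ is not periodic. For a fold, set

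$$Q(y)=\sum_{p\le p(y)}\omega^{-p}P_p'(y).$$

Suppose that $y_\pm=\tau t_\pm^0$ are folds. We claim that, in $C^1$ on a fixed interval $[0,2r_0]$ with $r_0\le1/2$,

$$G(\varrho)\to\ell_1\varrho+\ell_3\varrho^3,\qquad\ell_3=J|E|^2Ee^{-i\Omega}\,\frac{Q(y_+)-Q(y_-)}{y_+-y_-},\tag{15}$$

where $\ell_1=\lim G'(0)$ exists by Lemma 4.

On $v=\iota(\varrho e^{i\psi})$, the quantity $\xi_p$ tends to $2\varrho\,\mathrm{Re}(e^{i\psi-i\Omega}\omega^{-p-1}E)$. Differentiate $G$, insert (12), and put $p=q+j-1$. Summing over $j$ at fixed $p$ gives

$$\lim G'(\varrho)-\ell_1=\frac{2J}\varrho\sum_p\frac1{2\pi}\int_0^{2\pi}e^{-i\psi}\xi_p\,[f_p(\xi_p)-f_p(0)]\,d\psi.\tag{16}$$

The rearrangement is justified by the form of the integrals, which we now compute.

Under $\psi\mapsto\psi+\pi$, both $\xi_p$ and $e^{-i\psi}$ change sign. So only the even part of $f_p$ contributes. Now

$$f_p'(\xi)=\frac{\phi_{s_0}(P_p(y_++\xi))-\phi_{s_0}(P_p(y_-+\xi))}{y_+-y_-}.$$

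Let $y$ be a fold and let $|\xi|$ be small, independently of $p$. For $p\ge p(y)$, the function $\phi_{s_0}(P_p(y+\xi))$ is even in $\xi$, by the symmetry of the tent map. For $p<p(y)$ it is affine, with slope $P_{p+1}'(y)$. The even part of $f_p(\xi)-f_p(0)$ is therefore exactly

$$\frac{\xi^2}2\cdot\frac{P'_{p+1}(y_+)\mathbf 1_{p<p(y_+)}-P'_{p+1}(y_-)\mathbf 1_{p<p(y_-)}}{y_+-y_-}.$$

This vanishes for large $p$ and is $O(s_0^p)$ as $p\to-\infty$. Hence the double sum over $p$ and $j$ converges absolutely after integration in $\psi$. The mean of $e^{-i\psi}\xi_p^3$ is $3\varrho^3|E|^2Ee^{-i\Omega}\omega^{-p-1}$. So (16) equals $3\ell_3\varrho^2$, which proves (15).

*Step 3: the choice of the ends.* We show that the folds can be chosen so that

$$\mathrm{Re}(\chi\ell_3)<0,\qquad\mathrm{Im}\,\ell_3\ne0.\tag{17}$$

By topological exactness, $P_p$ maps any fixed interval over the core for all large $p$. Thus folds are dense.

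Fix folds $y'<y''$, a closed interval strictly between them, and a large integer $M$. Let $x_{-M}\in(0,1)$ be the $M$th preimage of $0$ along the right branch of $T$. For every large $p$, the interval contains a point $y$ with $P_{p-M}(y)=x_{-M}$. This $y$ is a fold with $p(y)=p$, and

$$Q(y)=\pm s_0^p\,\omega^{-p}\Big[\frac1{1+\omega/s_0}+O(s_0^{-M})\Big].$$

For large $p$, $Q(y)$ dominates $Q(y')$ and $Q(y'')$. Choose the ends to be $y$ and either $y'$ or $y''$. According to $p$ modulo $3$, the direction of $\ell_3$ is then arbitrarily close to one of three fixed lines through the origin, which are $60^\circ$ apart.

At least one of these lines makes an angle of $30^\circ$ or more with both lines $\mathrm{Re}(\chi z)=0$ and $\mathrm{Im}\,z=0$. Take that one. Exchanging $y'$ and $y''$ reverses the direction of $\ell_3$, so one of the two choices satisfies (17). This fixes $t_\pm^0$.

*Step 4: the invariant circle.* Put $\kappa=(\gamma_c/L)(1+\mu/L)$ with $\mu$ bounded. One step of the dynamics is

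$$\mathcal Tv=\mathcal Sv+L^{-1}(W(v),0,0,\dots),\qquad W(v)=\frac{\mu\gamma_c}L\sum_{k\le L}b_kv_k+\gamma_c\Big(1+\frac\mu L\Big)\mathcal N(v).$$

Let $n_*=3\lfloor2\pi jL/(3|\Omega|)\rfloor$, with a fixed integer $j$ so large that $\mathcal S^{n_*}$ contracts $v^\perp$ by a factor $1/3$. By (14), $\sum_{n\le n_*}|g_n|\le C$. Variation of constants then gives $\mathcal T^n=\mathcal S^n+O(1/L)$ in $C^1$ on bounded sets, for $n\le n_*$. Moreover,

$$\zeta(\mathcal T^{n_*}v)=\lambda^{n_*}\Big[\zeta(v)+\frac{\chi_L}{L^2}\sum_{n<n_*}\lambda^{-n}W(\mathcal T^nv)\Big].\tag{18}$$

In each residue class of $n$ modulo $3$, the angle of $\lambda^n$ advances in steps of size $O(1/L)$. It makes $j$ full turns, up to $O(1/L)$. So the sum in (18) is a Riemann sum for the angular average. When $\|v^\perp\|=O(1/L)$, (15) shows that it equals

$$n_*\big[(\mu+\gamma_c\ell_1+\gamma_c\ell_3|\zeta|^2)\zeta+o(1)\big],$$

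in $C^1$ with respect to $\zeta$. Its derivative with respect to $v^\perp$ is $O(n_*)$.

Define the bounded real sequence $\mu_L$ by

$$L^2\log|\lambda|+\mathrm{Re}\big[\chi(\mu_L+\gamma_c\ell_1)\big]=0.$$

Put $K_1=-\gamma_c\mathrm{Re}(\chi\ell_3)>0$ and $\mu=\mu_L+K_1r^2/\mathrm{Re}\,\chi$. This is the parametrization in the theorem, with $\kappa_L=(\gamma_c/L)(1+\mu_L/L)$ and $K=\gamma_cK_1/\mathrm{Re}\,\chi$. In polar coordinates $\zeta=\varrho e^{i\psi}$, (18) becomes

$$\begin{aligned}\varrho'&=\varrho-\frac{n_*}{L^2}\big[K_1\varrho(\varrho^2-r^2)+o(1)\big],\\ \psi'&=\psi+\Theta_L+\frac{n_*}{L^2}\big[K_2r^2+K_3(\varrho^2-r^2)+o(1)\big].\end{aligned}\tag{19}$$

Here $\Theta_L$ does not depend on $r$, and

$$K_2=\frac{\gamma_c|\chi|^2\,\mathrm{Im}\,\ell_3}{\mathrm{Re}\,\chi}\ne0,\qquad K_3=\gamma_c\mathrm{Im}(\chi\ell_3).$$

We now use a graph transform, following the usual proof of the Hopf theorem for maps [19]. For any small fixed $b>0$, a large $C_1$ and large $L$, the region

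$$\mathcal R=\{|\varrho-r|\le b,\ \|v^\perp\|\le C_1/L\}$$

is mapped into its interior by $\mathcal T^{n_*}$. For two points of $\mathcal R$, let $d_\psi$ be the signed difference of the lifted angles. Let $d_\varrho$ and $d_\perp$ be the norms of the other two differences. The estimates above give

$$\begin{aligned}|d_\psi'-d_\psi|&\le\big[o(1)|d_\psi|+Cd_\varrho+Cd_\perp\big]/L,\\ d_\varrho'&\le(1-c/L)\,d_\varrho+\big[o(1)|d_\psi|+Cd_\perp\big]/L,\\ d_\perp'&\le d_\perp/2+C(|d_\psi|+d_\varrho)/L.\end{aligned}$$

With these constants, take $\eta=\min(1,c/8C)$ and $M=10C$. Consider graphs over $\psi$ that satisfy $d_\varrho\le\eta|d_\psi|$ and $d_\perp\le(M/L)|d_\psi|$. The three inequalities show that this class is preserved, and that $\psi\mapsto\psi'$ is a homeomorphism on each graph.

Measure the distance from a point to a graph, at equal $\psi$, by $d_\varrho+(M/L)d_\perp$. The distance from the image point to the image graph is at most

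$$d_\varrho'+\frac ML d_\perp'+\Big(\eta+\frac{M^2}{L^2}\Big)|d_\psi'|\le\Big(1-\frac c{2L}\Big)\Big(d_\varrho+\frac MLd_\perp\Big).$$

Hence there is a unique invariant graph $\Gamma$. It attracts $\mathcal R$ exponentially and depends continuously on $r$.

Since $b$ is arbitrary, $\varrho=r+o(1)$ on $\Gamma$. Also $\|v^\perp\|\le C/L$ there, with $C$ independent of $C_1$. So $\mathcal T\Gamma\subset\mathcal R$ if $C_1$ is large. The set $\mathcal T\Gamma$ is invariant under $\mathcal T^{n_*}$, which forces $\mathcal T\Gamma=\Gamma$.

By (19), the rotation number of $\mathcal T$ on $\Gamma$ is a constant independent of $r$ plus $(K_2r^2+o(1))/(2\pi L^2)$. It is continuous in $r$, and it is nonconstant because $K_2\ne0$.

*Step 5: return to densities.* Every entry of a history on $\Gamma$ is the first entry of another history on $\Gamma$. All entries are therefore smaller than $3$ in modulus, and the cutoff is inactive. So $v\mapsto\rho[u_*(1+\delta v)]$ maps $\Gamma$ continuously onto an invariant set of (2).

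This map is injective. Two histories with the same state have the same future, so they converge at the rate $e^{-\alpha n/L}$. On $\Gamma$, however, angular distances shrink by at most a factor $1-C/L$ in $n_*$ steps.

Now start (2) from a state close to the image of some $v\in\Gamma$, and use $v$ as its past. The fields obey the recursion of $\mathcal T$ with additive errors. These errors are uniformly small, because transfer operators contract $L^1$. They tend to zero by Lemma 1. Exponential attraction keeps the history near $\Gamma$, where the cutoff remains inactive, and makes it converge to $\Gamma$. By (5), the state converges to the invariant circle.

Finally, $h_n-h_*=u_*\delta V_n/\epsilon$, where $u_*\to1$ and $V_n=2\,\mathrm{Re}\,\zeta_n+O(1/L)$. In one step, $\zeta$ changes to $\lambda\zeta+O(L^{-2})$. This gives the stated form of the mean field. ∎

The value $\gamma_c$ is the onset of instability. For fixed $\kappa L=\gamma<\gamma_c$, the contour argument of Step 1 meets no poles, so $\sum_ne^{\alpha n/L}|g_n|\le C$ for some $\alpha>0$. Since $\kappa\mathcal N$ has Lipschitz constant $O(1/L)$, the stationary state is then locally attracting for large $L$.

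The results have several limits. They concern tent maps, and the corresponding statements for the logistic maps of [8], whose periodic windows are absent here, are not proved. The limit $N\to\infty$ is taken before $n\to\infty$. The lower bound on the dimension is obtained near a dense set of slopes. The torus is obtained for suitably placed intervals whose width is exponentially small in $1/\epsilon$, the scale found for the collective amplitude of identical maps in [6,7]. The circle is only shown to be Lipschitz in the space of histories, so we assert a semiconjugacy to a rotation rather than a conjugacy.

In summary, heterogeneity orders this population by dephasing the jumps of its density after about $\log(1/\Delta)$ steps. The mean field then obeys a feedback equation whose effective delay is of that order. Near a resonant slope, the product $\epsilon\log(1/\Delta)$ separates the regimes. When it is large, the dimension of the attractor is at least proportional to it. Just above $\gamma_c\log s_0$ a stable torus is found, and below that value the stationary state is stable. Every element is chaotic throughout.

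---

[1] K. Kaneko, Phys. Rev. Lett. **65**, 1391 (1990); Physica D **55**, 368 (1992).

[2] A. S. Pikovsky and J. Kurths, Phys. Rev. Lett. **72**, 1644 (1994).

[3] S. V. Ershov and A. B. Potapov, Physica D **86**, 523 (1995).

[4] S. Morita, Phys. Lett. A **211**, 258 (1996).

[5] W. Just, *On the collective motion in globally coupled chaotic systems*, arXiv:chao-dyn/9703017.

[6] N. Nakagawa and T. S. Komatsu, Phys. Rev. E **57**, 1570 (1998); arXiv:chao-dyn/9612022.

[7] T. Chawanya and S. Morita, Physica D **116**, 44 (1998).

[8] T. Shibata and K. Kaneko, *Heterogeneity induced order in globally coupled chaotic systems*, arXiv:chao-dyn/9604016; see also Phys. Rev. Lett. **81**, 4116 (1998).

[9] T. Shibata, T. Chawanya and K. Kaneko, Phys. Rev. Lett. **82**, 4424 (1999).

[10] C. L. Wormell and G. A. Gottwald, Chaos **29**, 113127 (2019).

[11] G. Keller, *An ergodic theoretic approach to mean field coupled maps*, Progr. Probab. **46**, 183 (2000).

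[12] J.-B. Bardet, G. Keller and R. Zweimüller, Commun. Math. Phys. **292**, 237 (2009).

[13] W. Bahsoun and C. Liverani, *Mean field coupled dynamical systems: Bifurcations and phase transitions*, arXiv:2402.11076.

[14] M. Tanzi, *Mean-field coupled systems and self-consistent transfer operators: A review*, arXiv:2211.11245.

[15] A. Lasota and J. A. Yorke, Trans. Amer. Math. Soc. **186**, 481 (1973); F. Hofbauer and G. Keller, Math. Z. **180**, 119 (1982); K. M. Brucks and H. Bruin, *Topics from One-Dimensional Dynamics* (Cambridge University Press, 2004).

[16] V. Baladi and D. Smania, Nonlinearity **21**, 677 (2008).

[17] D. Schnellmann, arXiv:0911.5411 and arXiv:1309.2116.

[18] J. Mallet-Paret, J. Differential Equations **22**, 331 (1976).

[19] O. E. Lanford III, *Bifurcation of periodic solutions into invariant tori: the work of Ruelle and Takens*, Lecture Notes in Math. **322**, 159 (1973).
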